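\documentclass{amsart}
\usepackage{parskip}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\nabla}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IL}{\mathrm{I^L}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
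\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The best constant between the M\"obius and Loewner energies]{The best constant between the M\"obius and Loewner energies of a quasicircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martino and Wang compare the Loewner energy and the M\"obius energy of a $K$-quasicircle through the inequalities $\IL\le \frac{6}{\pi^2}(\Mob-4)\le C_K\,\IL$, with an unspecified constant $C_K$. We show that the best constant satisfies
\[
C_K\sim \frac{12}{\pi^2\,(2-D(K))}\qquad\text{as }K\to\infty,
\]
where $D(K)$ is the maximal Hausdorff dimension of a $K$-quasicircle. We also show that $C_K-1$ is comparable to $(K-1)^2/K$ on the whole range $1<K<\infty$, and that $\Mob-4\le (K/2+C)\,\IL$ with a universal constant $C$.
\end{abstract}

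\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The M\"obius energy of a rectifiable Jordan curve $\Gamma$, introduced by O'Hara (see \cite{O2003}), is
\[
\Mob(\Gamma)\coloneqq\int_{\Gamma\times\Gamma}\left(\frac1{|x-y|^2}-\frac1{\dist_\Gamma(x,y)^2}\right)|\mathrm dx|\,|\mathrm dy|,
\]
where $\dist_\Gamma$ is the distance along the curve. Put $\M(\Gamma)\coloneqq\Mob(\Gamma)-4$ if $\Gamma$ is bounded, and $\M(\Gamma)\coloneqq\Mob(\Gamma)$ if $\infty\in\Gamma$. By Freedman--He--Wang \cite{FHW1994}, $\M$ is M\"obius invariant and vanishes only on circles. The Loewner energy $\IL$ of \cite{RW2021} has the same two properties. If $\infty\in\Gamma$ and $f_\pm$ map the half-planes $\mathbb H_\pm$ conformally onto the two sides of $\Gamma$, fixing $\infty$, then by \cite{W2019}
\begin{equation}\label{eq:IL}
\IL(\Gamma)=\frac1\pi\int_{\mathbb H_+}\left|\frac{f_+''}{f_+'}\right|^2+\frac1\pi\int_{\mathbb H_-}\left|\frac{f_-''}{f_-'}\right|^2 .
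\end{equation}
Both energies are finite precisely on Weil--Petersson curves \cite{TT2006,W2019,B2025}, and Bishop \cite{B2025} asked how their values are related.

A \emph{$K$-quasicircle} is the image of a circle under a $K$-quasiconformal map of $\Chat$. The comparison theorem of Martino and Wang \cite[Theorem 1.2]{MW2026} asserts that for such a curve
\begin{equation}\label{eq:MW}
\IL(\Gamma)\le\frac6{\pi^2}\,\M(\Gamma)\le C_K\,\IL(\Gamma).
\end{equation}
No estimate of $C_K$ is given there. Moreover, the argument for the second inequality passes through the chord-arc constant of $\Gamma$, which is not bounded in terms of $K$, as smooth approximations of a snowflake show. We therefore do not use that inequality, and the finiteness of $C_K$ will be part of what we prove.

\subsection{Comparison via the dimension of quasicircles}

For $K>1$, let $C_K$ denote from now on the \emph{best} constant in \eqref{eq:MW}. Let $D(K)$ be the supremum of the Hausdorff dimensions of $K$-quasicircles, and let $k\coloneqq\frac{K-1}{K+1}$. Smirnov \cite{S2010} proved that $D(K)\le1+k^2$. Ivrii \cite{I2015}, using a theorem of Hedenmalm \cite{H2020}, proved that this inequality is strict for small $k>0$.

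Although a curve of finite energy has dimension one, it is $D(K)$ that governs $C_K$.

\begin{theorem}\label{th:main}
We have
\[
\lim_{K\to\infty}\big(2-D(K)\big)\,C_K=\frac{12}{\pi^2}.
\]
In other words, the supremum of $\M/\IL$ over noncircular Weil--Petersson $K$-quasicircles is asymptotic to $2/(2-D(K))$.
\end{theorem}

Our second result covers all values of $K$.

\begin{theorem}\label{th:range}
There are universal constants $c,C>0$ such that for all $K>1$,
\begin{equation}\label{eq:range}
c\,\frac{(K-1)^2}{K}\le C_K-1\le C\,\frac{(K-1)^2}{K}.
\end{equation}
Moreover, every $K$-quasicircle satisfies
\begin{equation}\label{eq:half}
\M(\Gamma)\le\Big(\frac K2+C\Big)\,\IL(\Gamma).
\end{equation}
\end{theorem}

The limit $\kappa\coloneqq\lim_{K\to\infty} K(2-D(K))$ exists and is finite. This follows from Astala's work \cite{As1994}, and we recover it in Section~\ref{sec:tubes}. Thus Theorem~\ref{th:main} says that $C_K\sim 12K/(\pi^2\kappa)$. We check that $\kappa>4$, but we do not determine its numerical value, nor the exact value of $C_K$ for a fixed $K$.

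Here is the heuristic behind Theorem~\ref{th:main}. Parallel strands with length $\rho$ per unit area carry Loewner energy $\pi\rho^2$ per unit area. If they fill a neighbourhood of a set of dimension $d$, their interactions at larger scales add up to a M\"obius energy $2\pi\rho^2\int_1^\infty t^{d-3}\dd t=2\pi\rho^2/(2-d)$ per unit area. For the upper bound, we show that no curve stores length more cheaply than parallel strands, and we estimate the area of neighbourhoods of quasicircles with the right leading constant. For the lower bound, we insert strands into a curve whose neighbourhood has almost maximal area, losing only a factor $1+o(1)$ in area and in distortion. The difficulty is that the given map may already use all the distortion allowed.

\textbf{Structure of the paper:} Section~\ref{sec:prelim} collects known facts and two model maps. Section~\ref{sec:tubes} concerns neighbourhoods of quasicircles. The two halves of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{th:range} in Section~\ref{sec:range}.

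\textbf{Notation:} We write $|X|$ for the area of $X$, $X^r$ for its open $r$-neighbourhood, and $\|\cdot\|_p$ for the norm of $\mathrm L^p(\C)$. Squares have sides parallel to the axes, $\ell(Q)$ is the side of $Q$, and $aQ$ is its concentric dilate. A homothety is a map $z\mapsto az+b$ with $a>0$. A quasiconformal map $f$ has Beltrami coefficient $\mu_f$, and is \emph{principal} if it is conformal near $\infty$ with $f(z)=z+O(1/z)$. The letters $c,C$ denote universal constants, and $c_\eps,C_\eps$ depend on $\eps\in(0,1/10)$ only.

\section{Preliminaries}\label{sec:prelim}

\subsection{Grunsky operators and angle functions}

Let $f$ map $\D$ conformally onto one side of a Weil--Petersson curve $\Gamma$, and expand
\[
\frac1{w-z}-\frac{\sqrt{f'(z)}\sqrt{f'(w)}}{f(w)-f(z)}=\sum_{i,j\ge0}a_{ij}z^iw^j,\qquad
\frac{f'(z)f'(w)}{(f(w)-f(z))^2}-\frac1{(w-z)^2}=\sum_{i,j\ge0}b_{ij}z^iw^j.
\]
The matrix $G=(a_{ij})$ is the fermionic Grunsky operator of \cite{KSS2025}, and $B=(b_{ij}/\sqrt{(i+1)(j+1)})$ is the classical one. By \cite[Section 3]{MW2026} for $G$ and \cite{TT2006,W2019} for $B$,
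\begin{equation}\label{eq:grunsky}
\M(\Gamma)=4\pi^2\tr G^*G,\qquad \IL(\Gamma)=24\log\det(I+G^*G)=-12\log\det(I-B^*B).
\end{equation}

\begin{lemma}\label{lm:analytic}
Let $K'>K$. If $\M\le A\,\IL$ for all analytic $K'$-quasicircles, then the same holds for all Weil--Petersson $K$-quasicircles.
\end{lemma}

\begin{proof}
Let $f_r(z)\coloneqq f(rz)$ and $\Gamma_r\coloneqq f_r(\partial\D)$. This multiplies $a_{ij}$ by $r^{i+j+1}$, so no singular value of $G$ increases. Hence $\IL(\Gamma_r)\le\IL(\Gamma)$, and $\M(\Gamma_r)\to\M(\Gamma)$ as $r\to1$. For a Weil--Petersson curve, the Schwarzian satisfies $(1-|z|^2)^2Sf(z)\to0$ as $|z|\to1$ \cite{TT2006}. So the hyperbolic supremum norm of the Schwarzian of $f_r\circ f^{-1}$ tends to $0$. By Ahlfors' extension theorem \cite[Theorem II.4.1]{L1987}, this map has a $(1+o(1))$-quasiconformal extension. Thus $\Gamma_r$ is a $K'$-quasicircle for $r$ close to $1$.
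\end{proof}

Let $\Gamma\subset\Chat$ be a smooth oriented Jordan curve through $\infty$. An \emph{angle function} for $\Gamma$ is a Lipschitz function $\sigma\colon\C\to\R$ such that $\ee^{\ii\sigma}$ is the unit tangent on $\Gamma$. As observed by Viklund--Wang \cite{VW2020}, formula \eqref{eq:IL} and the Dirichlet principle give
\begin{equation}\label{eq:angle}
\pi\,\IL(\Gamma)=\min_\sigma\|\g\sigma\|_2^2 .
\end{equation}
The minimizer is $\arg f_\pm'\circ f_\pm^{-1}$. By Bieberbach's inequality applied to $f_\pm^{-1}$, it satisfies
\begin{equation}\label{eq:koebe}
|\g\sigma|\le 4/\dist(\cdot,\Gamma).
\end{equation}

\subsection{Quasiconformal maps}

Let $g\colon\C\to\C$ be $K$-quasiconformal. We use two standard facts, see \cite{AIM2009}. The first is quasisymmetry in the crude form
\begin{equation}\label{eq:qs}
|x-y|\le t\,|x-z|\quad\Longrightarrow\quad|g(x)-g(y)|\le(2+t)^{CK^2}|g(x)-g(z)|.
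\end{equation}
The second is the modulus inequality. For a square $Q$ and a continuous $\omega>0$ on $g(3Q)$, the set $g(Q)$ is enclosed by a closed curve $\gamma\subset g(3Q)$ with
\begin{equation}\label{eq:la}
\Big(\int_\gamma\omega\,|\mathrm dw|\Big)^2\le CK\int_{g(3Q)}\omega^2 .
\end{equation}
In particular, $(\diam g(Q))^2\le CK|g(3Q)|$.

We also need Astala's area distortion theorem \cite{As1994}, with the constants of Eremenko--Hamilton \cite{EH1995}. Let $g$ be principal and conformal outside a compact set $\Delta$ of capacity $1$, and let $E\subset\Delta$. If $\mu_g=0$ on $E$, then $|g(E)|/\pi\le(|E|/\pi)^{1/K}$. If $\mu_g=0$ off $E$, then $|g(E)|\le K|E|$. Now take $\Delta=\overline\D$ and any compact $E\subset\overline\D$. Write $g=g_2\circ g_1$, where $g_1$ is principal with coefficient $\mu_g\one_{\C\setminus E}$. Applying the two statements to $g_1^{-1}$ and $g_2^{-1}$, we get
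\begin{equation}\label{eq:area}
|E|/\pi\le\big(K\,|g(E)|/\pi\big)^{1/K}.
\end{equation}

\begin{lemma}\label{lm:tame}
Let $g\colon\C\to\C$ be $K$-quasiconformal, and let $W$ be an open disc or square with diameter in $[\frac12,2]$. In a grid of mesh $K^{-3}$, call a square $Q\subset W$ \emph{tame} if
\[
\diam g(Q)\le K^{-1}\dist\big(g(Q),\partial g(W)\big).
\]
Then the tame squares cover $W$ up to a set of area at most $C/K$.
\end{lemma}

\begin{proof}
Let $\delta\coloneqq\dist(\cdot,\partial g(W))$, $\chi\coloneqq\min(1,K\dist(\cdot,\C\setminus W))$ and $W'\coloneqq\{\chi=1\}$. In a simply connected domain, every $u\in \mathrm W^{1,2}_0$ satisfies $\int u^2\delta^{-2}\le16\int|\g u|^2$ \cite{An1986}. With $u=\chi\circ g^{-1}$, this gives
\[
\int_{g(W')}\delta^{-2}\le16K\,\|\g\chi\|_2^2\le CK^2.
\]
By \eqref{eq:la}, for all but $CK^5$ of the squares with $3Q\subset W'$, the set $g(Q)$ is enclosed by a curve with $\int_\gamma|\mathrm dw|/\delta\le1/(4K)$. For $w\in\gamma$, this curve lies in $B(w,\delta(w)/(7K))$, so $Q$ is tame. The area left over is at most $C/K+CK^5K^{-6}$.
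\end{proof}

\subsection{Two model maps}

For an orientation-preserving diffeomorphism $f$ of $\C$ that is conformal near $\infty$, the function $\sigma_f\coloneqq(\arg\partial_xf)\circ f^{-1}$ is an angle function for $f(\R)$. Let $P_0\coloneqq[-\frac12,\frac12]^2$. A \emph{pattern} is a pair $(\Phi,\sigma)$, where $\Phi$ is a diffeomorphism of $\C$, $\sigma$ is an angle function for $\Phi(\R)$, and both $\Phi-\mathrm{Id}$ and $\sigma$ are supported in the interior of $P_0$.

Suppose that $f$ is conformal on disjoint squares $D_1,\dots,D_N$ centred on $\R$. To \emph{insert} the pattern into $f$ is to precompose $f$ with the homothetic copies $\Phi_j$ of $\Phi$ in the squares $D_j$. The distortion of the new map is the larger of the distortions of $f$ and $\Phi$. If $\sigma_j$ are the copies of $\sigma$, then $\sigma_{\rm new}\coloneqq\sigma_f+\sum_j\sigma_j\circ f^{-1}$ is an angle function for the new curve, and
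\begin{equation}\label{eq:insert}
\|\g\sigma_{\rm new}\|_2\le\|\g\sigma_f\|_2+\sqrt N\,\|\g\sigma\|_2 .
\end{equation}

The first model is a smooth form of the Cantor constructions in \cite{GV1973,As1994}.

\begin{lemma}\label{lm:cantor}
For $0<\theta<\frac14$ and $j\ge1$, there is a $(C/\theta)$-quasiconformal pattern $(\Phi,\sigma_\Phi)$ with $\|\g\sigma_\Phi\|_2\le C2^j\theta^{-5/2}$ that maps $4^j$ disjoint squares centred on $\R$ by homotheties onto squares of side $((1-\theta)/2)^j$ in $P_0$. Moreover, $K(2-D(K))\le C$ for all $K$.
\end{lemma}

\begin{proof}
Choose an even integer $q\le C/\theta$ with $2^{1/q}\le1+\theta/2$, and let $|\cdot|_q$ be the $\ell^q$ norm on $\R^2$. Take a smooth function $h$ with $h(t)=2(1-\theta)t$ for $t\le2^{1/q}/2$, $h(t)=t$ for $t\ge1-\theta/4$, $c\theta\le h'\le C$ and $|h''|\le C/\theta$. The map $z\mapsto z\,h(|z|_q)/|z|_q$ is the identity outside a compact subset of $(-1,1)^2$, and it sends $P_0$ homothetically onto $2(1-\theta)P_0$. Place a copy of it in each of the four quarters $Q_i$ of $P_0$. Precompose with a fixed diffeomorphism, supported inside $P_0$, that sends four squares centred on $\R$ homothetically onto the squares $\frac12Q_i$.

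The resulting map satisfies $|D\Phi|\le C$, $\det D\Phi\ge c\theta$ and $|D^2\Phi|\le C/\theta$. So it is $(C/\theta)$-quasiconformal, $|\g\arg\partial_x\Phi|\le C\theta^{-2}$, and $\|\g\sigma_\Phi\|_2^2\le C\theta^{-5}$. This is the case $j=1$. Inserting the $j$-th pattern into the first one gives the next, and \eqref{eq:insert} gives the bound.

A limit of these maps as $j\to\infty$ sends $\R$ onto a curve that contains a self-similar Cantor set of dimension $\log4/\log(2/(1-\theta))\ge2-C\theta$. This proves the last assertion.
\end{proof}

The second model produces nearly parallel strands.

\begin{lemma}\label{lm:strands}
Fix $\eps$ and $a>0$. For all large $K$, there is a $K$-quasiconformal pattern $(\Phi,\sigma)$ such that the length $L$ of $\Phi(\R)\cap P_0$ satisfies
\[
L\ge K^a\qquad\text{and}\qquad\|\g\sigma\|_2\le(1+C\eps)\,\pi L.
\]
\end{lemma}

\begin{proof}
Choose finitely many disjoint closed discs $B_i$ in the interior of $P_0$, of total area at least $1-\eps$. Fix a diffeomorphism $\Phi_0$, supported inside $P_0$, that maps discs centred on $\R$ homothetically onto them. In $B_i$, let $t$ denote the distance to the centre. Fix a smooth function $\omega$ supported in the interiors of the $B_i$ and radial in each, with $|\g\omega|\le1$ and $\|\g\omega\|_1\ge1-2\eps$.

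Postcompose $\Phi_0$ with the map that rotates each circle $\{t=\mathrm{const}\}$ by the angle $n\omega$. The result is $C_\eps n^2$-quasiconformal. The horizontal diameter of $B_i$ becomes a double spiral, so the length of the curve in $P_0$ satisfies $L_n\ge\frac n\pi\|\g\omega\|_1$. An angle function is
\[
\sigma_n\coloneqq\sigma_{\Phi_0}+n\omega+\arctan(nt\,\partial_t\omega).
\]
By dominated convergence, the gradient of the last term has $\mathrm L^2$ norm $o(n)$. Hence $\|\g\sigma_n\|_2\le n+o(n)\le(1+3\eps)\pi L_n$ for large $n$.

Take $n=K^{1/3}$ and insert this pattern into that of Lemma~\ref{lm:cantor}, with $\theta=(\log K)^{-2}$ and $j=\lceil a\log_2K\rceil$. Then $L\ge(1-\theta)^j2^jL_n=(1-o(1))2^jL_n$, while \eqref{eq:insert} gives $\|\g\sigma\|_2\le2^j\big((1+3\eps)\pi L_n+C(\log K)^5\big)$.
\end{proof}

\section{Neighbourhoods of quasicircles}\label{sec:tubes}

Taking the supremum over all $K$-quasicircles $\Gamma$, we define
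\[
p_K(r)\coloneqq\sup_\Gamma\frac{|\Gamma^r\cap\D|}\pi,\qquad
\Lambda_K\coloneqq\int_0^1p_K(r)\,\frac{\mathrm dr}r .
\]
This section is devoted to the following result.

\begin{proposition}\label{pr:tubes}
Let $\kappa\coloneqq\sup_{K\ge1}K(2-D(K))\in[1,\infty)$. As $K\to\infty$,
\[
K(2-D(K))\to\kappa,\qquad\sup_{0<r\le1}\big|p_K(r)-r^{\kappa/K}\big|\to0,\qquad\Lambda_K\sim K/\kappa .
\]
\end{proposition}

If $\Gamma$ is a $K$-quasicircle and $E\subset\Gamma^{rt}$, then Fubini's theorem and scaling give
\begin{equation}\label{eq:fubini}
|E|=\int_{E^t}\frac{|E\cap B(z,t)|}{\pi t^2}\,|\mathrm dz|^2\le p_K(r)\,|E^t|.
\end{equation}
With $E=\Gamma^{rt}\cap\D$ and $r\le1$, we get $p_K(rt)\le(1+t)^2p_K(2t)\,p_K(r)$. Therefore, for $0<t<1$,
\begin{equation}\label{eq:submult}
p_K(t^n)\le\big[(1+t)^2p_K(2t)\big]^n\qquad\text{and}\qquad(1+t)^2p_K(2t)\ge t^{2-D(K)} .
\end{equation}
The second inequality follows from the first, since Hausdorff dimension is at most Minkowski dimension. A converse is given by Furstenberg's magnification argument \cite{F2008}.

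\begin{lemma}\label{lm:furst}
If $0<\alpha<2-D(K)$, then $p_K(r)\le C(K,\alpha)\,r^\alpha$ for all $r>0$.
\end{lemma}

\begin{proof}
Suppose not, and let $D(K)<d'<d\coloneqq2-\alpha$. For infinitely many $n$, some $K$-quasicircle meets at least $2^{nd}$ half-open dyadic squares of generation $n$ in $[0,1)^2$. Choose a point of the curve in each, and let $\nu$ be the uniform probability on these points. Let $Q$, of generation $j$, maximize $\nu(Q)\ell(Q)^{-d'}$ among generations $0,\dots,n$. Then $2^{-jd'}\le\nu(Q)\le4^{n-j}2^{-nd}$, so $n-j\to\infty$. Rescale $Q$ to the unit square and normalize $\nu|_Q$. The new measure gives mass at most $\ell(Q')^{d'}$ to the squares $Q'$ of the first $n-j$ generations. A weak limit is a Frostman measure of exponent $d'$. By compactness of $K$-quasiconformal maps normalized at three points, it is carried by a $K$-quasicircle. This contradicts $d'>D(K)$.
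\end{proof}

\begin{lemma}\label{lm:tubes}
Fix $K_0\ge1$ and $0<\alpha<2-D(K_0)$. For all large $K$ and all $r\le K^{-4}$,
\[
p_K(r)\le\big(K^9r^\alpha\big)^{K_0/K}+C/K .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $K$-quasicircle. By factorization, some $(K/K_0)$-quasiconformal map $g$ fixing $\infty$ sends it to a $K_0$-quasicircle. Let $g_0$ be principal with coefficient $\mu_g\one_\D$. Then $\vp\coloneqq g\circ g_0^{-1}$ is conformal on $g_0(\D)\subset2\D$.

Apply Lemma~\ref{lm:tame} to $g_0$ and $W=\D$. In a grid of mesh $r$, keep the squares $R$ such that $9R$ lies in a tame square and $\diam g_0(3R)\le Kr$. By \eqref{eq:la}, the second condition removes at most $CK/(Kr)^2$ squares. So the kept squares cover $\D$ up to area $C/K$. Let $E$ be the union of those that meet $\Gamma^r$. For each of them, $3R$ meets $\Gamma$.

Let $Q$ be tame and $w\in g_0(Q)$. By Koebe's theorem, $\frac12\le|\vp'/\vp'(w)|\le2$ on a disc containing $g_0(Q)$. Thus $\vp/\vp'(w)$ maps $g_0(E\cap Q)$ into a disc of radius $1$, and into the $3Kr$-neighbourhood of a $K_0$-quasicircle. Hence $|g_0(E\cap Q)|\le4\pi p_{K_0}(3Kr)$. There are at most $4K^6$ tame squares and $\alpha\le1$, so Lemma~\ref{lm:furst} gives $K|g_0(E)|/\pi\le K^9r^\alpha$ for large $K$. We conclude by \eqref{eq:area}, with $K/K_0$ in place of $K$.
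\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tubes}]
We have $\kappa\ge1$ since $D(1)=1$, and $\kappa<\infty$ by Lemma~\ref{lm:cantor}. Fix $s>0$. By \eqref{eq:submult}, and by Lemma~\ref{lm:tubes} with $K_0\alpha$ close to $\kappa$,
\[
(1-o(1))\,\ee^{-sK(2-D(K))}\le p_K(\ee^{-sK})\le\ee^{-\kappa s}+o(1).
\]
Since $K(2-D(K))\le\kappa$, we get $K(2-D(K))\to\kappa$ and $p_K(\ee^{-sK})\to\ee^{-\kappa s}$. The convergence is uniform in $s\ge0$ by monotonicity. For large $K$ and $t=\ee^{-K}/2$, the bracket in \eqref{eq:submult} is at most $\frac12$, so $p_K(\ee^{-sK})\le2^{1-s/2}$. Dominated convergence gives $\Lambda_K/K\to1/\kappa$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section, we establish the following estimate.

\begin{theorem}\label{th:upper}
Every analytic $K$-quasicircle satisfies
\[
\M(\Gamma)\le\big((2+C\eps)\Lambda_K+C_\eps\big)\,\IL(\Gamma).
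\]
\end{theorem}

By Lemma~\ref{lm:analytic} and Proposition~\ref{pr:tubes}, it follows that $\limsup C_K/K\le12/(\pi^2\kappa)$. Since $C_K$ is nondecreasing, it is finite for every $K$.

We may assume that $\Gamma$ passes through $0$ and $\infty$ and is not a line. Throughout the section, $m$ is the arclength measure on $\Gamma$, $d\coloneqq\dist(\cdot,\Gamma)$, $\sigma$ is the minimizer in \eqref{eq:angle}, and $\tau\coloneqq\ee^{\ii\sigma}$.

Let $n$ be the vector field equal to $\ii\tau$ on the left of $\Gamma$ and to $-\ii\tau$ on the right. With $\g^\perp\coloneqq(-\partial_y,\partial_x)$, we have $\operatorname{div}n=2m-n\cdot\g^\perp\sigma$ in the sense of distributions. Thus, for every compactly supported Lipschitz function $\phi$,
\begin{equation}\label{eq:div}
2\int\phi\dd m=-\int_\C n\cdot\big(\g\phi-\phi\,\g^\perp\sigma\big).
\end{equation}

\subsection{Length against Dirichlet energy}

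\begin{lemma}\label{lm:steiner}
For $0\le\phi\in \mathrm C_c^\infty(\C)$ and $t>0$, we have $\int_{\Gamma^t}\phi\le2t\int\phi\dd m+6t\,\|\g\phi\|_1$.
\end{lemma}

\begin{proof}
By the coarea formula and Sard's theorem, it suffices to prove that
\[
|\Gamma^t\cap U|\le2t\,m(U)+6t\Per(U)
\]
for a smooth, bounded, connected open set $U$ with boundary transversal to $\Gamma$. If $\Per(U)\le t$, this follows from the isoperimetric inequality. Otherwise, let $X$ be the union of $\Gamma\cap\overline U$, the outer boundary curve of $U$, and all boundary curves that meet $\Gamma$. Since $\Gamma$ comes from $\infty$ and always re-enters $U$ through the curve by which it left, $X$ is connected. Moreover $\Gamma^t\cap U\subset X^t$. We conclude by the classical bound $|X^t|\le2t\,\mathrm{length}(X)+\pi t^2$, which is obtained by approximating $X$ by a connected polygonal graph and adding one segment at a time.
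\end{proof}

The identity \eqref{eq:div} gives the next estimate with $1/2$ in place of $1/\pi$. To reach the constant of parallel strands, we use the hyperbolic metric of a strip, written as a function of the distance to the boundary. This choice is inspired by the method of interior parallels of Makai and P\'olya \cite{P1960}.

\begin{proposition}\label{pr:length}
For $0\le F\in \mathrm C_c^\infty(\C)$,
\[
\int F\dd m\le\frac{1+C\eps}\pi\,\|\g\sigma\|_2\,\|F\|_2+C_\eps\|\g F\|_1 .
\]
\end{proposition}

\begin{proof}
Let $w\coloneqq-\log\sin(\min(d+\eps,\pi/2))$, which equals $w_0\coloneqq-\log\sin\eps$ on $\Gamma$. Almost everywhere,
\[
|\g w|^2+\ee^{2w}=1+W(d),\qquad W(t)\coloneqq2\cot^2\big(\min(t+\eps,\pi/2)\big).
\]
Let $0\le\phi\in \mathrm C_c^\infty(\C)$. Expanding $0\le\int\phi\,|\g w-\g^\perp\sigma+\ee^wn|^2$, we get
\[
0\le\int\phi\,(|\g\sigma|^2+1)+\int\phi\,W(d)-2\int\phi\,\g w\cdot\g^\perp\sigma+2\int\phi\,\ee^w n\cdot(\g w-\g^\perp\sigma).
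\]
We estimate the last three terms. The function $W$ decreases to $0$, and $\int_0^\infty W=2\cot\eps-\pi+2\eps$. Integrating Lemma~\ref{lm:steiner} against $-W'(t)\dd t$ gives
\[
\int\phi\,W(d)\le(4\cot\eps-2\pi+4\eps)\int\phi\dd m+C_\eps\|\g\phi\|_1.
\]
Since $\g^\perp\sigma$ is divergence free and $|w-w_0|\le d\cot\eps$, the bound \eqref{eq:koebe} gives
\[
\Big|\int\phi\,\g w\cdot\g^\perp\sigma\Big|=\Big|\int(w-w_0)\,\g\phi\cdot\g^\perp\sigma\Big|\le C_\eps\|\g\phi\|_1.
\]
By \eqref{eq:div} applied to $\phi\,\ee^w$, the last term equals $-\frac4{\sin\eps}\int\phi\dd m-2\int\ee^wn\cdot\g\phi$. We add these up, use $\cot\eps\le1/\sin\eps$, and apply the result to a dilate of $\Gamma$. For every $u>0$, we obtain
\begin{equation}\label{eq:local}
(2\pi-4\eps)\,u\int\phi\dd m\le\int\phi\,(|\g\sigma|^2+u^2)+C_\eps\,u\,\|\g\phi\|_1 .
\end{equation}
Now let $\xi$ be a smooth probability density supported in $[0,\eps]$. Take $\phi=\xi(\log(F/u))$ and integrate \eqref{eq:local} against $\mathrm du/u$. On the support of $\phi$ we have $\ee^{-\eps}F\le u\le F$, so
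\[
(2\pi-4\eps)\,\ee^{-\eps}\int F\dd m\le\|\g\sigma\|_2^2+\|F\|_2^2+C_\eps\|\g F\|_1 .
\]
Replacing $F$ by $F\|\g\sigma\|_2/\|F\|_2$ finishes the proof.
\end{proof}

By duality, we can now replace $m$ by a density.

\begin{lemma}\label{lm:density}
There are $A=A(\eps)\ge1$ and a function $\rho\ge0$ such that
\[
\|\rho\|_2^2\le\frac{1+C\eps}\pi\,\IL(\Gamma),\qquad\rho<\frac Ad,\qquad m(B(z,r))\le\int_{B(z,(1+\eps)r)}\rho+Ar
\]
for all $z\in\C$ and $r>0$.
\end{lemma}

\begin{proof}
Let $A_0$ be the constant $C_\eps$ of Proposition~\ref{pr:length}. The functional $F\mapsto\int F\dd m-A_0\|\g F\|_1$ is superadditive and positively homogeneous on the cone of nonnegative test functions. By the Hahn--Banach sandwich theorem, it is bounded by $\int F\rho_0$ for some $\rho_0$ with $\|\rho_0\|_2\le\frac{1+C\eps}\pi\|\g\sigma\|_2$. We may take $\rho_0\ge0$. Since $m$ vanishes on lines, mollification gives
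\begin{equation}\label{eq:sets}
m(U)\le\int_U\rho_0+A_0\Per(U)
\end{equation}
for every finite union $U$ of dyadic squares.

Since $0\in\Gamma$, the maximal closed dyadic squares $S$ disjoint from $\Gamma$ tile $\C\setminus\Gamma$. On each of them, set $\rho\coloneqq\min(\fint_S\rho_0,\,4A_0/\ell(S))$. Then $\|\rho\|_2\le\|\rho_0\|_2$, and $\rho<12A_0/d$ because the parent of $S$ meets $\Gamma$.

Let $Q$ be a dyadic square meeting $\Gamma$. Apply \eqref{eq:sets} to $Q$ with finitely many squares $S$ removed, chosen among those with $\int_S\rho_0>4A_0\ell(S)$. Exhausting these squares gives $m(Q)\le\int_Q\rho+4A_0\ell(Q)$. Finally, cover $B(z,r)$ by $C\eps^{-2}$ dyadic squares of a common side in $(\eps r/4,\eps r/2]$.
\end{proof}

\subsection{Summation over scales}

The next lemma uses the decomposition of the M\"obius energy in \cite{IN2014} and \cite[Section 3.1]{MW2026}. The point is that its second term has a sign.

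\begin{lemma}\label{lm:NP}
We have $\displaystyle\M(\Gamma)\le\iint\frac{1-\tau(x)\cdot\tau(y)}{|x-y|^2}\dd m(x)\dd m(y)$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the angles from $y-x$ to $\tau(x),\tau(y)$. By the cosine formula of Doyle and Schramm \cite{O2003}, $\M(\Gamma)$ is the integral of $(1-\cos(\alpha+\beta))/|x-y|^2$. Moreover,
\[
1-\cos(\alpha+\beta)=1-\tau(x)\cdot\tau(y)+2\sin\alpha\sin\beta.
\]
For a parametrization $\gamma$ of $\Gamma$, put $N(s,t)\coloneqq\Im\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}$. The last term then contributes $-2\iint N(s,t)N(t,s)\dd s\dd t$.

Write $\gamma=z_0+1/\gamma_0$, where $\gamma_0$ is a bounded analytic Jordan curve with $\gamma_0(0)=0$, and let $N_0$ be the kernel of $\gamma_0$. Then $N(s,t)=N_0(s,t)-N_0(0,t)$, and $\int N_0(s,t)\dd t$ is the constant $\pm\pi$. Therefore $\iint N(s,t)N(t,s)\dd s\dd t=\tr N_0^2-\pi^2$. The smooth kernel $N_0$ defines the Neumann--Poincar\'e operator, whose eigenvalues are real \cite{KPS2007}. One of them is $\pm\pi$, so $\tr N_0^2\ge\pi^2$.
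\end{proof}

Let $b_r\coloneqq\one_{B(0,r)}/(\pi r^2)$. Since $b_1*b_1$ is a radial probability density,
\begin{equation}\label{eq:kernel}
\frac1{|x|^2}=2\pi\int_0^\infty(b_r*b_r)(x)\,\frac{\mathrm dr}r .
\end{equation}
Lemma~\ref{lm:NP} therefore gives
\begin{equation}\label{eq:scales}
\M(\Gamma)\le2\pi\int_0^\infty\!\!\int_\C v(B(z,r))\,|\mathrm dz|^2\,\frac{\mathrm dr}r,\qquad
v(B)\coloneqq\frac{m(B)^2-\left|\int_B\tau\dd m\right|^2}{|B|^2}.
\end{equation}
Put $H\coloneqq(A+4)/\eps$. We call $B=B(z,r)$ \emph{light} if $m(B)\le Hr$, and \emph{heavy} otherwise.

\begin{claim}\label{cl:light}
The light discs contribute at most $C_\eps\,\IL(\Gamma)$ to \eqref{eq:scales}.
\end{claim}

\begin{proof}
Let $\mathcal M$ be the uncentred maximal operator and $\sigma^*\coloneqq(\mathcal M|\g\sigma|^{4/3})^{3/4}$, so that $\|\sigma^*\|_2\le C\|\g\sigma\|_2$. Let $B$ be light with $m(B)>0$, and put $\tau_0\coloneqq\fint_{2B}\tau$. Apply \eqref{eq:div} to $|\tau-\tau_0|^2$ times a cutoff function. The H\"older and Sobolev--Poincar\'e inequalities give
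\[
\int_B|\tau-\tau_0|^2\dd m\le C\|\tau-\tau_0\|_{\mathrm L^4(2B)}^2+C\|\tau-\tau_0\|_{\mathrm L^4(2B)}\|\g\sigma\|_{\mathrm L^{4/3}(2B)}\le Cr^3\inf_B(\sigma^*)^2 .
\]
Since $|B|^2v(B)\le m(B)\int_B|\tau-\tau_0|^2\dd m$, we get $v(B)\le CH\inf_B(\sigma^*)^2$.

Let $h\coloneqq r/(16H)$. Every $y\in\Gamma^h$ satisfies $m(B(y,2h))\ge2h$, so Fubini's theorem gives $|\Gamma^h\cap\frac12B|\le2\pi h\,m(B)\le\frac12|\frac12B|$. Hence $h\le d\le2r$ on at least one eighth of $B$, and
\[
v(B)\le CH\fint_B(\sigma^*)^2\,\one_{\{d/2\le r\le16Hd\}} .
\]
Integration in $z$ and $r$ gives at most $CH\log(32H)\,\|\sigma^*\|_2^2$.
\end{proof}

\begin{claim}\label{cl:heavy}
The heavy discs contribute at most $2\pi\big((1+C\eps)\Lambda_K+C_\eps\big)\|\rho\|_2^2$ to \eqref{eq:scales}.
\end{claim}

\begin{proof}
Put $\rho_r\coloneqq\rho\,\one_{\{r\rho\ge1\}}$ and $r'\coloneqq(1+\eps)r$. If $B$ is heavy, Lemma~\ref{lm:density} gives $(1-\eps)m(B)\le\int_{B(z,r')}\rho_{r'}$. So the contribution is at most
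\[
2\pi(1+C\eps)\int_0^\infty\|b_r*\rho_r\|_2^2\,\frac{\mathrm dr}r .
\]
For $a,b\ge0$ we have $ab\le q(a,b)+q(b,a)$, where
\[
q(a,b)\coloneqq\frac{a^2}2\one_{\{b\ge\eps a\}}+a\min(b,\eps a)=\frac{a^2}2\one_{\{b\ge\eps a\}}+\eps a^2\int_0^1\one_{\{b\ge t\eps a\}}\dd t.
\]
Since $\rho<A/d$, the set $\{\rho\ge u\}$ occupies a proportion at most $p_K(A/(ru))$ of any disc $B$ of radius $r$. Averaging over pairs of points of $B$, we obtain
\[
\Big(\fint_B\rho_r\Big)^2\le\fint_B\rho_r^2\left[p_K\Big(\frac A{\eps r\rho}\Big)+2\eps\int_0^1p_K\Big(\frac A{t\eps r\rho}\Big)\dd t\right].
\]
Integrate over the centre of $B$, and then over $r$. It remains to note that $\int_{1/\rho}^\infty p_K(u/(r\rho))\frac{\mathrm dr}r\le\Lambda_K+\log u$ for $u\ge1$.
\end{proof}

Theorem~\ref{th:upper} follows from \eqref{eq:scales}, the two claims, and the bound on $\|\rho\|_2$ in Lemma~\ref{lm:density}.

\section{The lower bound}\label{sec:lower}

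The following result completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}
We have $\liminf_{K\to\infty}C_K/K\ge12/(\pi^2\kappa)$.
\end{theorem}

We fix $s>0$ and $\eps$, put $r\coloneqq\ee^{-sK}$, and let $K\to\infty$. There are four steps. We first choose a quasicircle that almost fills many squares of side $r$. We then make its quasiconformal map conformal on these squares. Next we smooth the map elsewhere, at a cost polynomial in $K$. Finally we insert the pattern of Lemma~\ref{lm:strands}.

\subsection{A curve that fills many squares}

\begin{lemma}\label{lm:start}
There is a $K$-quasiconformal map $f\colon\C\to\C$, with $f^{-1}$ conformal outside $B(0,\exp K^3)$, and there are squares $P_1,\dots,P_N\subset\D$ of side $r$ with disjoint interiors, such that
\[
Nr^2\to\pi\ee^{-\kappa s}\qquad\text{and}\qquad\eta\coloneqq\max_j\frac{|P_j\setminus f(\R)^{r/K^5}|}{|P_j|}\to0 .
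\]
\end{lemma}

\begin{proof}
Let $r'\coloneqq r/K^5$. By Proposition~\ref{pr:tubes}, the $r'/(2K^2)$-neighbourhood of some $K$-quasicircle occupies a proportion $\ee^{-\kappa s}-o(1)$ of $\D$. In particular, the diameter of this curve is bounded below. By averaging, the proportion is at least $\ee^{-\kappa s}-o(1)$ in some disc of radius $K^{-2}$. Rescaling that disc to $\D$, we get a curve $\Gamma$ with $|\Gamma^{r'/2}\cap\D|\ge\pi\ee^{-\kappa s}-o(1)$, which contains a point $z_0$ with $|z_0|\ge K$.

The map $z\mapsto z/(1-z/z_0)$ sends $\Gamma$ to $f_0(\R)\cup\{\infty\}$, with $f_0\colon\C\to\C$ $K$-quasiconformal. Let $f$ have coefficient $\mu_{f_0}$ on $f_0^{-1}(K\D)$ and $0$ elsewhere, normalized by $f\circ f_0^{-1}(z)=z+O(z^2)$ at $0$. Then $f\circ f_0^{-1}$ is $K$-quasiconformal, and conformal on $K\D$. By \eqref{eq:qs}, it maps $K\overline\D$ into $B(0,\exp K^3)$. Both this map and $z/(1-z/z_0)$ tend to the identity in $\mathrm C^1(2\D)$. Hence
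\[
\pi\ee^{-\kappa s}-o(1)\le|f(\R)^{r'}\cap\D|\le|f(\R)^{2r}\cap\D|\le\pi\ee^{-\kappa s}+o(1),
\]
where the last inequality is Proposition~\ref{pr:tubes}.

In a grid of mesh $r$, the squares in $\D$ that meet $f(\R)^{r'}$ lie in $f(\R)^{2r}$. So their total area is $\pi\ee^{-\kappa s}+o(1)$, of which $o(1)$ lies outside $f(\R)^{r'}$. We conclude by Chebyshev's inequality.
\end{proof}

\subsection{Making the map conformal}

Let $\Omega_j$ be the interior of $f^{-1}(P_j)$. The Dirichlet energy of $f$ in $\Omega_j$ may be of order $Kr^2$. Because the curve is dense in $P_j$, the boundary values of $f$ have a much cheaper extension.

\begin{lemma}\label{lm:model}
For each $j$, there are a closed square $D_j\subset\Omega_j$ centred on $\R$ and a map $F_j\in f+\mathrm W^{1,2}_0(\Omega_j)$ with the following properties. It is a homothety of $D_j$ onto $P_j$, it sends $\Omega_j\setminus D_j$ into $\partial P_j$, and
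\[
\int_{\Omega_j}|\g F_j|^2\le C(1+\eta K)\,r^2 .
\]
\end{lemma}

\begin{proof}
We drop the index and rescale so that $P=[-1,1]^2$. Let $A\coloneqq\{\frac12<|z|_\infty<1\}$, $U\coloneqq f^{-1}(A)$, $\delta\coloneqq\dist(\cdot,\partial U)$, and
\[
V\coloneqq\{w\in U:|\Im w|\le\delta(w)/K\}.
\]
Apply Lemma~\ref{lm:tame} to $f^{-1}$ in each of the twelve squares of side $\frac12$ that make up $A$. A tame square that meets $f(\R)$ is contained in $f(V)$. A tame square that misses $f(\R)$ has at least half of its area outside $f(\R)^{2/K^5}$. Hence
\begin{equation}\label{eq:V}
|f(U\setminus V)|\le C(\eta+1/K).
\end{equation}

\underline{Step 1: harmonic replacement.} Let $u$ be either $2|f|_\infty-1$ or the multivalued function $\arg f$. In both cases $|\g u|^2\le CK\det Df$ in $U$. Let $h$ minimize the Dirichlet energy in $u+\mathrm W_0^{1,2}(U)$. Then $h$ is harmonic, and $h-u$ vanishes continuously on the two Jordan curves that bound $U$.

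We bound $|\g h(w)|^2$ by its mean over $B(w,\delta(w)/2)$. Given $w'\in U$, the points $w\in V$ whose disc contains $w'$ satisfy $\frac23\delta(w')\le\delta(w)\le2\delta(w')$, and they fill an area at most $C\delta(w')^2/K$. Therefore $\int_V|\g h|^2\le\frac CK\int_U|\g h|^2$. Splitting $U$ into $V$ and $U\setminus V$, and using \eqref{eq:V}, we get
\[
\int_U|\g h|^2=\int_U\g h\cdot\g u\le C\Big(\int_U|\g h|^2\Big)^{1/2}\Big(K^{-1/2}K^{1/2}+\sqrt{K(\eta+1/K)}\Big).
\]
Thus $\int_U|\g h|^2\le C(1+\eta K)$. We call $\chi$ the replacement of $2|f|_\infty-1$, and $\vartheta$ that of $\arg f$. Note that $0\le\chi\le1$, with $\chi=1$ on $\partial\Omega$ and $\chi=0$ on the inner boundary of $U$.

\underline{Step 2: extension of the argument.} Since $\eta$ is small, there is $x\in\R\cap f^{-1}(\frac14P)$. Let $\vp\colon\Omega\to\D$ be conformal with $\vp(x)=0$ and $\vp'(x)>0$. The function $\beta\coloneqq\vartheta-\arg\vp$ is single-valued in $U$. Along $\partial\Omega$, both $\arg f$ and $\arg\vp$ increase monotonically by $2\pi$. So we may choose the branch such that $|\beta|\le3\pi$ on $\partial\Omega$.

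Let $T$ be the truncation to $[-3\pi,3\pi]$. Let $\xi$ be a fixed smooth function of $|\vp|$, equal to $0$ for $|\vp|\le\frac14$ and to $1$ for $|\vp|\ge\frac12$. Put $\Psi\coloneqq\xi\chi\,T(\beta)$ in $U$ and $\Psi\coloneqq0$ in $\Omega\setminus U$. Then $\Psi$ is continuous, and $|\g\Psi|\le C(|\g\chi|+|\g\vartheta|+|\vp'|)$ in $U$. Define
\[
\Theta(w)\coloneqq\arg(w-x)+\xi\,\arg\frac{\vp(w)}{w-x}+\Psi,
\]
where the second argument is the branch vanishing at $x$. We have $\Theta=\arg(w-x)$ where $|\vp|\le\frac14$, $\Theta=\arg\vp+\Psi$ where $|\vp|\ge\frac12$, and $\Theta=\arg f$ on $\partial\Omega$.

Let $D$ be the largest square centred at $x$ inside $\{|\vp|\le\frac14\}$. Koebe's theorem gives $|\g(\Theta-\Psi)|\le C|\vp'|$ outside $D$, so $\int_{\Omega\setminus D}|\g\Theta|^2\le C(1+\eta K)$. On $\Omega\setminus D$, let $F(w)$ be the point of $\partial P$ with argument $\Theta(w)$. This agrees with $f$ on $\partial\Omega$, and with the homothety $D\to P$ on $\partial D$.
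\end{proof}

Let $F$ be equal to $F_j$ on each $\Omega_j$ and to $f$ elsewhere. Its Jacobian vanishes on $Y\coloneqq\bigcup_j(\Omega_j\setminus D_j)$, so it is not quasiconformal. We repair this by shrinking its Beltrami coefficient. Put $a_j\coloneqq r/\ell(D_j)$.

\begin{lemma}\label{lm:truncate}
There is a principal map $\psi$, conformal outside $\overline\D$, such that $\tilde f\coloneqq\psi\circ f$ is $K$-quasiconformal, is conformal in the interior of each $D_j$, and satisfies
\[
\sum_j\int_{D_j}|\tilde f'-a_j|^2\le C(\eta+1/K).
\]
\end{lemma}

\begin{proof}
Almost everywhere on $Y$ we have $|\db F|=|\partial F|$. Let $\nu\coloneqq k\,\db F/\partial F$ on $Y$ (and $0$ where $\partial F=0$), $\nu\coloneqq0$ on the squares $D_j$, and $\nu\coloneqq\mu_f$ elsewhere. Let $\tilde f$ have coefficient $\nu$. Then $\psi\coloneqq\tilde f\circ f^{-1}$ is conformal outside $\overline\D$, and we normalize it to be principal.

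The difference $h\coloneqq\tilde f-F$ lies in $\mathrm W^{1,2}_{\rm loc}$, and near $\infty$ it is holomorphic and $O(1/w)$. Hence $\|\partial h\|_2=\|\db h\|_2$. Moreover $\db h=\nu\,\partial h+e$, where $e\coloneqq\nu\,\partial F-\db F$ satisfies $|e|=(1-k)|\partial F|\one_Y$. Therefore
\[
\int(1-|\nu|^2)|\partial h|^2\le\int2|\nu||\partial h||e|+|e|^2\le\frac12\int(1-|\nu|^2)|\partial h|^2+\frac2{1-k^2}\int|e|^2.
\]
So the left-hand side is at most $4(1-k)\int_Y|\partial F|^2\le CK^{-1}Nr^2(1+\eta K)$. On $D_j$ we have $\nu=0$ and $\partial h=\tilde f'-a_j$.
\end{proof}

Let $D_j'\coloneqq(1-\eps)D_j$. We have $a_j^2|D_j|=r^2$, and $Nr^2$ is bounded below. By Chebyshev's inequality and Cauchy's estimates, we may discard $o(N)$ squares and assume that
\begin{equation}\label{eq:similar}
\max_j\,\sup_{D_j'}|\tilde f'/a_j-1|\to0 .
\end{equation}

\subsection{Smoothing}

\begin{lemma}\label{lm:smooth}
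There is a universal $a>0$ with the following property. For large $K$, there is a $K^{1+1/K}$-quasiconformal diffeomorphism $\hat f$, conformal near $\infty$ and on each $D_j'$, and as close as we wish to $\tilde f$ in $\mathrm C^1(D_j')$, such that $\|\g\sigma_{\hat f}\|_2\le K^a\sqrt N$.
\end{lemma}

\begin{proof}
Let $\mu$ be a mollification of $\mu_{\tilde f}$ at a very small scale, so that $\mu=0$ on the squares $(1-\eps/2)D_j$. For $0\le t\le1$, let $f_t$ be principal with coefficient $t\mu$. After a fixed similarity, $f_1$ is locally uniformly as close to $\tilde f$ as we wish. The smooth vector field $V_t\coloneqq(\partial_tf_t)\circ f_t^{-1}$ is $O(1/z)$ at $\infty$, and
\[
|\db V_t|\circ f_t=\frac{|\mu|}{1-t^2|\mu|^2}\le b(t)\coloneqq\frac k{1-t^2k^2},\qquad\int_0^1b=\frac12\log K .
\]
We mollify $V_t$ at a variable scale, and then take the flow.

\underline{Step 1: the scale.} Let $x_j$ be the centre of $D_j$, $z_j\coloneqq f_t(x_j)$ and $r_j\coloneqq\ell(D_j)|f_t'(x_j)|$. Let $R$ be the diameter of $f_t(\operatorname{supp}\mu\cup\bigcup_jD_j)$. By Koebe's theorem, $r_j\le CR$, the set $f_t(D_j')$ has diameter between $cr_j$ and $C_\eps r_j$, and $V_t$ is holomorphic in its $c_\eps r_j$-neighbourhood. At $t=1$ we have $\log(R/r_j)\le2K^3$ by Lemma~\ref{lm:start} and \eqref{eq:similar}. Since $f_t\circ f_1^{-1}$ is $K$-quasiconformal, \eqref{eq:qs} gives $\log(R/r_j)\le K^6$ for all $t$.

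With $q\coloneqq1+\log N\le K^2$, define
\[
d_j(z)\coloneqq\big(|z-z_j|^2+r_j^2\big)^{1/2},\qquad\varrho\coloneqq\frac1K\Big(\sum_jd_j^{-q}\Big)^{-1/q}.
\]
We have $\sum_j(K\varrho/d_j)^q=1$ and $K\g\varrho=\sum_j(K\varrho/d_j)^{q+1}\g d_j$. It follows that
\[
\ee^{-1}\min_jd_j\le K\varrho\le\min_jd_j,\qquad|\g\varrho|\le\frac1K,\qquad|\g^2\varrho|\le\frac{Cq}{K^2\varrho}\le\frac C\varrho .
\]

\underline{Step 2: the vector field.} Let $\xi$ be a smooth radial probability density supported in $\D$, and put
\[
\hat V_t(z)\coloneqq\int V_t(z+\varrho(z)y)\,\xi(y)\,|\mathrm dy|^2 .
\]
By the mean value property, $\hat V_t=V_t$ on $f_t(D_j')$ and outside $B(z_1,CR)$, once $K$ is large. Since $\xi$ is radial, $\partial(y\xi)=\db(\bar y\xi)$. An integration by parts therefore gives
\[
\db\hat V_t(z)=\int\big(1+2\bar y\,\db\varrho(z)\big)\,(\db V_t)(z+\varrho(z)y)\,\xi(y)\,|\mathrm dy|^2 .
\]
Hence $|\db\hat V_t|\le(1+1/K)\,b$. Changing variables to $z+\varrho(z)y$ and differentiating the kernel, we also get $|\g\db\hat V_t|\le Cb/\varrho$. By Plancherel's theorem,
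\[
\|\g\partial\hat V_t\|_2^2=\|\g\db\hat V_t\|_2^2\le Cb^2K^2\sum_j\int_{B(z_1,CR)}d_j^{-2}\le Cb^2K^8N .
\]

\underline{Step 3: the flow.} Let $\hat f_t$ be the flow of $\hat V_t$. It agrees with $f_t$ on each $D_j'$ and near $\infty$. The distortion of $\hat f_1$ is at most $\exp(2\int_0^1\|\db\hat V_t\|_\infty\dd t)\le K^{1+1/K}$, see \cite{R1976}. The function $\sigma\coloneqq\sigma_{\hat f_t}$ satisfies $\g\sigma=O(|z|^{-3})$ at $\infty$, and
\[
\partial_t\sigma+\hat V_t\cdot\g\sigma=\Im\big(\partial\hat V_t+\ee^{-2\ii\sigma}\,\db\hat V_t\big).
\]
Take the gradient and integrate against $\g\sigma$. The transport term gives $\int(D\hat V_t-\frac12\operatorname{div}\hat V_t)\g\sigma\cdot\g\sigma$, whose modulus is at most $\|\db\hat V_t\|_\infty\|\g\sigma\|_2^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|\g\sigma\|_2^2\le Cb(t)\big(\|\g\sigma\|_2^2+K^8N\big).
\]
Gr\"onwall's inequality gives $\|\g\sigma\|_2^2\le K^{C}N$ at $t=1$. We let $\hat f$ be $\hat f_1$ followed by the fixed similarity.
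\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Take the pattern of Lemma~\ref{lm:strands} with $L\ge K^{a+1}$, and insert it into $\hat f$ on the squares $D_j'$. The image $\Gamma$ of $\R$ is a smooth $K_*$-quasicircle through $\infty$, where $K_*\coloneqq K^{1+1/K}\sim K$. By \eqref{eq:angle} and \eqref{eq:insert},
\begin{equation}\label{eq:Ifinal}
\IL(\Gamma)\le\frac N\pi\big(K^a+(1+C\eps)\pi L\big)^2\le(1+C\eps)\,\pi NL^2 .
\end{equation}
Let $m$ be the arclength measure on $X\coloneqq\Gamma\cap\bigcup_j\hat f(D_j')$. By \eqref{eq:similar}, the disjoint sets $\hat f(D_j')$ have area at least $r^2/2$ and diameter at most $2r$, and each carries a length $(1-\eps+o(1))rL$. Thus
\[
m(X)=(1-\eps+o(1))\,NrL,\qquad m(B(z,r))\le CrL\quad\text{for all }z.
\]

We have $X\subset\psi(\D)$. By Koebe's theorem, there is $t=t(\eps)>0$ with $X^{2t}\subset\psi((1+\eps)\D)$. By the area theorem, this last set has area at most $\pi(1+\eps)^2$. So \eqref{eq:fubini} and the Cauchy--Schwarz inequality give, for $u\le t$,
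\[
\|b_u*m\|_2^2\ge\frac{m(X)^2}{|X^u|}\ge\frac{m(X)^2}{\pi(1+\eps)^2\,p_{K_*}(u/t)} .
\]

The integrand of the M\"obius energy is nonnegative, so we may keep only the pairs $x,y\in X$ with $|x-y|\ge r$. For these pairs, the integral of $\dist_\Gamma^{-2}$ is at most $2m(X)/r\le CNL$. In \eqref{eq:kernel}, we keep only the radii $u\in[r,t]$. The truncated kernel is at most $Cr^{-2}$, so the pairs with $|x-y|<r$ contribute at most $CNL^2$ to its integral. Therefore
\[
\M(\Gamma)\ge2\pi\int_r^t\|b_u*m\|_2^2\,\frac{\mathrm du}u-CNL^2\ge\frac{2\,m(X)^2}{(1+\eps)^2}\int_r^t\frac{\mathrm du}{u\,p_{K_*}(u/t)}-CNL^2 .
\]
By Proposition~\ref{pr:tubes}, the last integral is $(1+o(1))K(\ee^{\kappa s}-1)/\kappa$. Since $Nr^2\to\pi\ee^{-\kappa s}$, we deduce from \eqref{eq:Ifinal} that, for large $K$,
\[
\frac{\pi^2}6\,C_{K_*}\ge\frac{\M(\Gamma)}{\IL(\Gamma)}\ge(1-C\eps)\,(1-\ee^{-\kappa s})\,\frac{2K}\kappa .
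\]
The number $K_*$ takes all large values. Letting $K\to\infty$, then $\eps\to0$ and $s\to\infty$, proves the theorem. \qed

\section{The whole range of distortions}\label{sec:range}

In this section, we prove Theorem~\ref{th:range}. The function $K\mapsto C_K$ is finite, nondecreasing and asymptotically linear. So it suffices to prove \eqref{eq:range} for $K$ close to $1$. For \eqref{eq:half}, it suffices to show that $\kappa>4$, because $\frac{\pi^2}6C_K\sim2K/\kappa$.

\subsection{Small distortion}

Let $\Gamma$ be an analytic $K$-quasicircle through $\infty$, with $0<b\coloneqq12(K-1)<1$. Normalize $f\coloneqq f_+$ by $f'(\infty)=1$, so that $\log f'=O(z^{-2})$ at $\infty$. Since $f$ has a $K^2$-quasiconformal extension fixing $\infty$, Koebe's bound and Lehto's majorant principle \cite{L1987} give
\[
2\,\Im z\,\Big|\frac{f''}{f'}(z)\Big|\le6\,\frac{K^2-1}{K^2+1}\le\frac b2.
\]
For $\zeta\in\D$, define $f_\zeta$ by $\log f_\zeta'=(\zeta/b)\log f'$, so that $2\,\Im z\,|f_\zeta''/f_\zeta'|\le\frac12$. By the half-plane form of Becker's criterion \cite{BP1984}, the formula $f_\zeta(\bar z)+(z-\bar z)f_\zeta'(\bar z)$ extends $f_\zeta$ to a $3$-quasiconformal map of $\C$. Let $\Gamma_\zeta\coloneqq f_\zeta(\R)$. Extend $\arg f_\zeta'$ evenly across $\R$ and transport it by this map. This is an angle function for $\Gamma_\zeta$, so
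\[
\IL(\Gamma_\zeta)\le\frac{1+3}\pi\int_{\mathbb H_+}\Big|\frac{f_\zeta''}{f_\zeta'}\Big|^2\le\frac4{b^2}\,\IL(\Gamma).
\]
Let $G_\zeta,B_\zeta$ be the Grunsky operators of $f_\zeta$, transferred to $\D$ by a fixed Cayley map. Their entries are holomorphic in $\zeta$ and vanish at $\zeta=0$. By \eqref{eq:grunsky} and $C_3<\infty$, their squared Hilbert--Schmidt norms are at most $C\,\IL(\Gamma)/b^2$. Hence
\[
\Delta(\zeta)\coloneqq24\tr G_{\bar\zeta}^*\,G_\zeta-12\tr B_{\bar\zeta}^*\,B_\zeta
\]
is holomorphic in $\D$ and bounded by $C\,\IL(\Gamma)/b^2$. For real $\zeta\to0$, both of its terms equal $\IL(\Gamma_\zeta)+O(\zeta^4)$, by \eqref{eq:grunsky}. So $\Delta$ vanishes to order four, and the Schwarz lemma gives $|\Delta(b)|\le Cb^2\,\IL(\Gamma)$. Since $\Gamma_b$ is a translate of $\Gamma$ and $12\tr B_b^*B_b\le\IL(\Gamma)$, we obtain
\[
\frac6{\pi^2}\,\M(\Gamma)=12\tr B_b^*B_b+\Delta(b)\le(1+Cb^2)\,\IL(\Gamma).
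\]
With Lemma~\ref{lm:analytic}, this is the upper bound in \eqref{eq:range}.

For the lower bound, take $f(z)=z+az^3$ on $\D$, with $a>0$ small. The extension $z+a\bar z^{-3}$ shows that $f(\partial\D)$ is a quasicircle with $k=3a$. The kernel of $G$ is $\frac a2(z-w)+O(a^2)$, so $\tr G^*G\sim a^2/2$ and $\tr(G^*G)^2\sim a^4/8$. By \eqref{eq:grunsky},
\[
C_K\ge\frac{\tr G^*G}{\log\det(I+G^*G)}=1+\frac{a^2}8+o(a^2).
\]

\subsection{The strict inequality \texorpdfstring{$\kappa>4$}{kappa>4}}

Smirnov's bound gives $\kappa\ge4$. Prause observed that Smirnov's method carries a strict inequality from small $k$ to all $k$, see \cite{I2015}. We need the following quantitative form of this remark.

\begin{lemma}\label{lm:monotone}
The quantity $\frac{1+k^2}{1-k^2}\big(\frac2{D(K)}-1\big)$ is nondecreasing in $K$.
\end{lemma}

\begin{proof}
In this proof we write $D$ as a function of $k$. Let $0<k_0<k$ and $0<d<D(k)$. By \cite{S2010}, there is a map $f$ fixing $0,1,\infty$, with $|\mu_f|\le k$ and $\mu_f(\bar z)=-\overline{\mu_f(z)}$, such that $f([0,1])$ has dimension greater than $d$. For $\zeta\in\D$, let $f_\zeta$ fix $0,1,\infty$ and have coefficient $\zeta\mu_f/k$. Then $f_{-\bar\zeta}=\overline{f_\zeta}$ on $\R$.

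For small $r$, successive exit times from discs of radius $r$ give $N\ge r^{-d}$ nonoverlapping intervals $[x_j,y_j]\subset[0,1]$ with $|f(y_j)-f(x_j)|=r$. The function
\[
u_r(\zeta)\coloneqq-\frac1{N\log N}\sum_j\log|f_\zeta(y_j)-f_\zeta(x_j)|
\]
is harmonic, is even on $(-1,1)$, and satisfies $u_r(k)\le1/d$.

Let $|\zeta|\le k_1<1$ and $d'>D(k_1)$. By quasisymmetry, a bounded region contains disjoint discs centred on $f_\zeta(\R)$ with radii comparable to $|f_\zeta(y_j)-f_\zeta(x_j)|$. Lemma~\ref{lm:furst} then gives $\sum_j|f_\zeta(y_j)-f_\zeta(x_j)|^{d'}\le C(k_1,d')$. By Jensen's inequality, $u_r\ge1/d'-o(1)$ uniformly for $|\zeta|\le k_1$.

So, as $r\to0$, a subsequence of $2u_r-1$ converges to a harmonic function $h$ with $h(\zeta)\ge2/D(|\zeta|)-1\ge0$ and $h(k)\le2/d-1$. Write $h(\zeta)+h(-\zeta)=2\tilde h(\zeta^2)$, with $\tilde h\ge0$ harmonic. Harnack's inequality for $\tilde h$ between $k_0^2$ and $k^2$ gives
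\[
\frac{1+k^2}{1-k^2}\,h(k)\ge\frac{1+k_0^2}{1-k_0^2}\,h(k_0).
\]
We conclude by letting $d\to D(k)$.
\end{proof}

The quantity in Lemma~\ref{lm:monotone} tends to $\kappa/4$ as $K\to\infty$. It exceeds $1$ whenever $D(K)<1+k^2$, which holds for small $k>0$ by \cite{I2015,H2020}. Hence $\kappa>4$, and the proof of Theorem~\ref{th:range} is complete.

\end{document}
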